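# Vanishing shared information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertschinger, Rauh, Olbrich, Jost and Ay proved that their measure of shared information is zero for exactly the same distributions as the redundancy measure of Harder, Salge and Polani. Their argument analyses the critical points of two convex optimization problems. We obtain the theorem from two applications of Jensen's inequality, which trap both measures between the mean and the maximum of one explicit log-likelihood ratio. The same bounds give a quantitative form of the theorem, with an optimal exponent.

## 1 Introduction

Let $X$ be a random variable that we would like to learn about, and let $Y$ and $Z$ be two observations, all with finitely many values. Part of what the observations reveal may be available from either one (*shared information*, $SI$), part from just one (*unique information*, $UI$), and part only from the pair (*complementary information*, $CI$). These parts are required to add up to the mutual informations:

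$$
\begin{aligned}
MI(X:Y)&=SI(X:Y;Z)+UI(X:Y\setminus Z),\\
MI(X:Z)&=SI(X:Y;Z)+UI(X:Z\setminus Y),\\
MI(X:(Y,Z))&=SI(X:Y;Z)+UI(X:Y\setminus Z)+UI(X:Z\setminus Y)+CI(X:Y;Z).
\end{aligned}\tag{1}
$$

A choice of $SI$ thus fixes the other terms. In particular $CI=SI-CoI$, where the *co-information* is

$$
\begin{aligned}
CoI(X;Y;Z)&=MI(X:Y)+MI(X:Z)-MI(X:(Y,Z))\\
&=MI(X:Z)-MI(X:Z|Y)=MI(Y:Z)-MI(Y:Z|X).
\end{aligned}\tag{2}
$$

This framework goes back to Williams and Beer [10]; see [6] for a survey. Harder, Salge and Polani [5] proposed a measure $I_{\rm red}$ of shared information based on information projections. Bertschinger et al. [2] proposed

$$
\widetilde{SI}(X:Y;Z)=\max_{Q\in\Delta_P}CoI_Q(X;Y;Z).
$$

Here $P$ is the distribution of $(X,Y,Z)$, the set $\Delta_P$ consists of the distributions that agree with $P$ on $(X,Y)$ and on $(X,Z)$, and a subscript names the distribution used in place of $P$.

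The two measures differ, but Theorem 20 of [2] says that they have the same zeros. Its proof shows that one of the two optimization problems has a particular solution by establishing convexity, describing the directions within $\Delta_P$ and computing the derivatives along them (Lemmas 4, 26, 29 and 9 there). A second critical point argument handles $I_{\rm red}$ (Lemma 21). The two are linked by a general bound (Lemma 3) and the non-negativity results of [5]. The first order conditions on $\Delta_P$ were developed further in [8], but we have not found a different proof of the theorem.

In this note we prove the theorem without locating either optimum. Put

$$
Q_0(x,y,z)=\frac{P(x,y)P(x,z)}{P(x)},\qquad
K(y,z)=\frac{Q_0(y,z)}{P(y)P(z)}=\sum_x\frac{P(x|y)P(x|z)}{P(x)}.\tag{3}
$$

We show that

$$
0\le MI_{Q_0}(Y:Z)\le\widetilde{SI}(X:Y;Z)\le I_{\rm red}(X:Y;Z)\le\max_{y,z}\log K(y,z).\tag{4}
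$$

The term $MI_{Q_0}(Y:Z)$ is the $Q_0$-mean of $\log K$. If it is zero, then $K\equiv1$ and the whole chain collapses.

All inequalities in (4) except the last are known from [2]. We prove them directly, following [2, Lemma 5] for $MI_{Q_0}(Y:Z)\le\widetilde{SI}$ and adapting the convexity estimate of [5] for $\widetilde{SI}\le I_{\rm red}$. The last inequality is our contribution, and it replaces both critical point arguments. Its Jensen step is familiar from log-optimal portfolios [3], and the sum in (3) already occurs, inside a derivative, in the proof of [2, Lemma 21].

Section 2 recalls the definition of $I_{\rm red}$. Section 3 contains the whole proof and a quantitative version. Section 4 discusses other decompositions and the second theorem of [2], which is known to be false. The examples in Section 5 show the limits of the quantitative version, and Section 6 lists two remaining questions.

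## 2 Projected information

We discard all values of $X$, $Y$ and $Z$ that have probability zero; this changes none of the quantities considered. Logarithms are natural, $\log0=-\infty$, and terms with weight zero are omitted from averages.

Let $C_Z$ be the convex hull of the conditional distributions $P(\cdot|z)$ of $X$. For each $y$, let $q_y\in C_Z$ minimize the Kullback–Leibler divergence $D(P(\cdot|y)\|q_y)$. The *projected information* of [5] is

$$
I^\pi(Y\searrow Z)=\sum_{x,y}P(x,y)\log\frac{q_y(x)}{P(x)}
=MI(X:Y)-\sum_yP(y)\,D(P(\cdot|y)\|q_y),\tag{5}
$$

and

$$
I_{\rm red}(X:Y;Z)=\min\{I^\pi(Y\searrow Z),\,I^\pi(Z\searrow Y)\}.
$$

The second equality in (5) holds for any family $(q_y)$, so minimizing the divergences means maximizing the first sum. Write $q_y=\sum_z\lambda(y;z)P(\cdot|z)$ with a row-stochastic matrix $\lambda$. The definition then reads

$$
I^\pi(Y\searrow Z)=\max_\lambda F(\lambda),\qquad
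F(\lambda)=\sum_{x,y}P(x,y)\log\sum_z\lambda(y;z)\frac{P(x|z)}{P(x)}.
$$

## 3 Properties

### 3.1 Vanishing shared information

**Theorem 1** ([2, Theorem 20 and Lemma 9])**.** *For every $P$, the following are equivalent:*

1. $I_{\rm red}(X:Y;Z)=0$.
2. $\widetilde{SI}(X:Y;Z)=0$.
3. *$Y$ and $Z$ are independent under $Q_0$.*

Everything follows from one lemma.

**Lemma 2.** *The inequalities (4) hold for every $P$.*

*Proof.* The distribution $Q_0$ lies in $\Delta_P$ and makes $Y$ and $Z$ independent given $X$. By (2),

$$
0\le MI_{Q_0}(Y:Z)=CoI_{Q_0}(X;Y;Z)\le\widetilde{SI}(X:Y;Z).
$$

Let $Q\in\Delta_P$. Write $CoI_Q=MI(X:Z)-MI_Q(X:Z|Y)$ as an average, and apply Jensen's inequality to the inner sum:

$$
\begin{aligned}
CoI_Q(X;Y;Z)&=\sum_{x,y}P(x,y)\sum_zQ(z|x,y)\log\frac{P(x|z)\,Q(z|y)}{P(x)\,Q(z|x,y)}\\
&\le\sum_{x,y}P(x,y)\log\sum_zQ(z|y)\frac{P(x|z)}{P(x)}.
\end{aligned}
$$

(Any $z$ with $Q(z|x,y)=0$ only adds a non-negative term inside the last logarithm.) The right side is $F(\lambda)$ for $\lambda(y;z)=Q(z|y)$. Hence $\widetilde{SI}(X:Y;Z)\le I^\pi(Y\searrow Z)$.

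For any $\lambda$, apply Jensen's inequality to the outer sum in $F$, and then sum over $x$ using (3):

$$
F(\lambda)\le\log\sum_{x,y,z}P(x,y)\lambda(y;z)\frac{P(x|z)}{P(x)}
=\log\sum_{y,z}P(y)\lambda(y;z)K(y,z)\le\max_{y,z}\log K(y,z).
$$

So $I^\pi(Y\searrow Z)$ lies between $\widetilde{SI}$ and $\max\log K$. Both bounds are symmetric in $Y$ and $Z$. They therefore also apply to $I^\pi(Z\searrow Y)$, and hence to $I_{\rm red}$. ∎

*Proof of Theorem 1.* By (4), statement 1 implies 2, and 2 implies 3. Statement 3 says that $K\equiv1$, and then (4) gives 1. ∎

The proof also shows that each of the two projected informations vanishes exactly when these conditions hold.

### 3.2 A quantitative version

**Corollary 3.** *Let $m=\min_{y,z}P(y)P(z)$. Then*

$$
\widetilde{SI}(X:Y;Z)\le I_{\rm red}(X:Y;Z)\le\frac1m\sqrt{\tfrac12\widetilde{SI}(X:Y;Z)}.
$$

*Proof.* Pinsker's inequality [4, Lemma 11.6.1] states that $|p(A)-q(A)|\le\sqrt{D(p\|q)/2}$ for distributions $p,q$ and any event $A$. Thus

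$$
\log K(y,z)\le K(y,z)-1=\frac{Q_0(y,z)-P(y)P(z)}{P(y)P(z)}\le\frac1m\sqrt{\tfrac12MI_{Q_0}(Y:Z)}.
$$

Now use (4). ∎

## 4 Comparison with other measures

Let $\widetilde{UI}$ and $\widetilde{CI}$ be obtained from $\widetilde{SI}$ through (1), and $UI_{\rm red}$ from $I_{\rm red}$. By (2),

$$
\widetilde{UI}(X:Y\setminus Z)=\min_{Q\in\Delta_P}MI_Q(X:Y|Z)\ge0.
$$

Also $\widetilde{CI}\ge0$ because $P\in\Delta_P$, and $\widetilde{SI}\ge0$ by (4).

We did not need the extremal property of this decomposition [2, Lemma 3], but it puts Theorem 1 in context. We record it as an identity. The inequalities are stated without a continuity assumption in [1], and the short argument for them appears in [9].

**Lemma 4.** *Let $SI$, $UI$ and $CI$ satisfy (1), with $SI$ constant on $\Delta_P$. Then, at $P$ and for either of the unique informations,*

$$
SI-\widetilde{SI}=\widetilde{UI}-UI=CI-\widetilde{CI}=\min_{Q\in\Delta_P}CI_Q.
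$$

*In particular, if $CI\ge0$ on $\Delta_P$, then $SI\ge\widetilde{SI}$, $UI\le\widetilde{UI}$ and $CI\ge\widetilde{CI}$. Equality holds in any one of these if and only if $CI_Q=0$ for some $Q\in\Delta_P$.*

*Proof.* The differences agree by (1). Minimizing $CI_Q=SI-CoI_Q$ over $\Delta_P$ gives $SI-\widetilde{SI}$. ∎

Thus, among non-negative decompositions in which $SI$ depends only on the two pair marginals, none has more zeros of $SI$ than those described in Theorem 1.

Theorem 22 of [2] asserts that $\widetilde{UI}$ and $UI_{\rm red}$ also have the same zeros. One direction holds: (4) and (5) give $\widetilde{SI}\le I_{\rm red}\le MI(X:Y)$, so $0\le UI_{\rm red}\le\widetilde{UI}$. The other direction is false, as was pointed out in [1]. Example 6 below is a counterexample.

## 5 Examples

Let $X=(X_1,X_2)$ consist of two independent uniform bits. Send the bits through independent copies of a channel, with outputs $X_1'$ and $X_2'$, and put

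$$
Y=(X_1,X_2'),\qquad Z=(X_1',X_2),\qquad c=MI(X_1:X_1').
$$

Then $MI(X:Y)=MI(X:Z)=\log2+c$. Under every $Q\in\Delta_P$, the first entry of $Y$ and the second entry of $Z$ determine $X$, so $MI_Q(X:(Y,Z))=2\log2$. By (2),

$$
\widetilde{SI}(X:Y;Z)=2c,\qquad\widetilde{UI}(X:Y\setminus Z)=\log2-c.
$$

**Example 5** (The square root is needed)**.** Let the channel flip its input with probability $(1-t)/2$, where $0<t<1$. Then $m=1/16$, and

$$
c=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)\le t^2.
$$

Let $\lambda(y;\cdot)$ be uniform on the two values of $z$ with $z_1=y_1$. Whenever $P(x,y)>0$, the argument of the logarithm in $F(\lambda)$ equals $1+t$. By symmetry, $I_{\rm red}\ge\log(1+t)$, whereas $\widetilde{SI}\le2t^2$. Letting $t\to0$ shows that the exponent $1/2$ in Corollary 3 cannot be increased, whatever constant replaces $1/m$.

**Example 6** (Dependence on the marginals is needed)**.** Let the channel transmit its input with probability $t\in(0,1)$ and erase it otherwise, so that $c=t\log2$. Every point mass occurs among the distributions $P(\cdot|z)$ and among the $P(\cdot|y)$. Both convex hulls are therefore the whole simplex, and (5) gives

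$$
I_{\rm red}=(1+t)\log2,\qquad\widetilde{SI}=2t\log2.
$$

As $t\to0$, $\widetilde{SI}$ tends to zero and $I_{\rm red}$ does not, although the state spaces stay fixed. Moreover, $UI_{\rm red}=0$ while $\widetilde{UI}=(1-t)\log2>0$. Erasure channels are also used in [1], and rare states that reveal $X$ are the source of the discontinuity of $I_{\rm red}$ found in [7].

## 6 Outlook

Two questions remain. Example 6 shows that the constant in Corollary 3 must grow as $m\to0$, but we have not determined the optimal rate. Furthermore, the proof of Lemma 2 does not use the polytope structure of $\Delta_P$. It may therefore extend to infinite state spaces, with suprema in place of maxima; we have treated only the finite case.

## References

[1] P. K. Banerjee, E. Olbrich, J. Jost and J. Rauh. Unique informations and deficiencies. *Proc. Allerton Conference*, 2018. Corrected version: arXiv:1807.05103.

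[2] N. Bertschinger, J. Rauh, E. Olbrich, J. Jost and N. Ay. Quantifying unique information. *Entropy* 16:2161–2183, 2014. Numbering as in arXiv:1311.2852.

[3] T. M. Cover. An algorithm for maximizing expected log investment return. *IEEE Trans. Inform. Theory* 30:369–373, 1984.

[4] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006.

[5] M. Harder, C. Salge and D. Polani. Bivariate measure of redundant information. *Phys. Rev. E* 87:012130, 2013. arXiv:1207.2080.

[6] A. Liardi, K. J. A. Down, G. Blackburne, M. Neri and P. A. M. Mediano. The mathematical landscape of partial information decomposition: A comprehensive review of properties and measures. arXiv:2603.06678, 2026.

[7] J. Rauh, P. K. Banerjee, E. Olbrich, G. Montúfar and J. Jost. Continuity and additivity properties of information decompositions. arXiv:2204.10982, 2022.

[8] J. Rauh, M. Schünemann and J. Jost. Properties of unique information. *Kybernetika* 57(3), 2021. arXiv:1912.12505.

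[9] N. Van Santen, Y. Rosseel and D. Marinazzo. Between Hi-Fi and MMI: the overlap of redundancy and synergy in partial information decomposition. arXiv:2611.08131, 2026.

[10] P. L. Williams and R. D. Beer. Nonnegative decomposition of multivariate information. arXiv:1004.2515, 2010.
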